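\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bn}{\mathbf{n}}

\title{The Chow ring of the stack of vector bundles\\ on hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide when the rational Chow ring of the universal stack of rank $r$ vector bundles on hyperelliptic curves of genus $g$ is tautological. Apart from the pair $(r,g)=(5,7)$, which we leave open, this happens exactly when $(r-4)g\le 5$.

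We first compute the Chow ring of the $n$-th power of the universal hyperelliptic curve for $n\le 4g+5$, by exchanging the roles of marked points and branch points.

We then give generators and relations for the Chow ring of the stack of bundles when $(r-4)g\le 5$. This range contains all ranks $r\le 4$, in every genus and degree.

Finally, we construct holomorphic forms which force these Chow rings to have uncountable dimension when $n\ge 4g+6$, and when $(r-4)g\ge 6$ with $(r,g)\ne(5,7)$.
\end{abstract}

\chapter{Introduction}

Our subject is the Chow ring of the moduli stack of vector bundles on a varying hyperelliptic curve. We work over $\C$, and all Chow groups have rational coefficients.

For a fixed smooth projective curve $C$ of genus $g\ge 2$, Atiyah and Bott \cite{AB} computed the cohomology of the stack $\mathrm{Bun}_{r,d}(C)$ of bundles of rank $r$ and degree $d$. It is freely generated by the K\"unneth components of the Chern classes of the universal bundle. The Chow ring is far larger, since it sees the points of the Jacobian.

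One can hope for a finite answer by keeping only the cycles which persist as the curve moves. Let $\cH$ be the stack of smooth hyperelliptic curves of genus $g$, with universal curve $\pi\colon\cC\to\cH$. Let $\cV=\cV_{r,d,g}$ be the stack of pairs $(C,E)$, where $C\in\cH$ and $E$ is a bundle of rank $r$ and degree $d$ on $C$. Write $\cE$ for the universal bundle. The \textit{tautological ring} is the subring of $A^*(\cV)$ generated by the classes
\[
\pi_*\big(c_1(\omega_\pi)^{k_0}c_1(\cE)^{k_1}\cdots c_r(\cE)^{k_r}\big).
\]

In rank one, H.~Larson \cite{Larson} showed that $A^*(\cV)$ is tautological and found the relations. Saha \cite{Saha} recently posed the problem of describing $A^*(\cV)$ in arbitrary rank, in the form of a conjecture related to the Franchetta property. He settled the case $r=g=2$, where the ring is again tautological. We prove the following. The classes $\alpha_j,\varphi_j,\theta_{jl}=\theta_{lj}$ are tautological, of degrees $j$, $j-1$, $j+l-1$, and are defined in Section \ref{bunbackground}.

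\medskip\noindent
\textbf{Theorem \ref{presentation}}: Suppose $(r-4)g\le 5$. Then for every $d$,
\[
A^*(\cV_{r,d,g})=\Q[\alpha_1,\dots,\alpha_r,\ \varphi_2,\dots,\varphi_r,\ \theta_{jl}\ (1\le j\le l\le r)]/I,
\]
where $I$ is generated by the coefficients of the polynomial $(\sum_{j,l}\theta_{jl}t_jt_l)^{g+1}$ in $t_1,\dots,t_r$. For every hyperelliptic curve $C$ of genus $g$, restriction gives an isomorphism from $A^*(\cV_{r,d,g})$ to $H^*(\mathrm{Bun}_{r,d}(C),\Q)^{Sp(2g)}$.

\medskip
In particular the Franchetta property holds in this range: a class on $\cV$ which is homologically trivial on one fiber is zero. In higher rank, no description by tautological classes is possible.

\medskip\noindent
\textbf{Theorem \ref{large}}: Suppose $(r-4)g\ge 6$ and $(r,g)\ne(5,7)$. Then for every $d$, some Chow group of $\cV_{r,d,g}$ has uncountable dimension.

\medskip
The two theorems cover every rank and genus except $(r,g)=(5,7)$. We do not know the answer for this pair.

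Both theorems rest on the study of the fiber powers $\cC^n$ over $\cH$. Tavakol \cite{Tavakol} determined their tautological rings. Canning and H.~Larson \cite{CL} showed that the Chow ring of the space of $n$-pointed hyperelliptic curves is tautological for $n\le 2g+6$, and that this space is rational for $n\le 4g+5$. Its Kodaira dimension is nonnegative from $n=4g+6$ on \cite{BM}. We close the gap between these bounds.

\medskip\noindent
\textbf{Theorem \ref{powers} and Corollary \ref{largepowers}}: If $n\le 4g+5$, then restriction to any fiber gives an isomorphism $A^*(\cC^n)\cong H^*(C^n,\Q)^{Sp(2g)}$. If $n\ge 4g+6$, then $A^*(\cC^n)$ has uncountable dimension.

\medskip
The main step is an exchange of two sets of points on the line. Take $n$ points $(x_i,y_i)$ on the curve $y^2=\prod_a(x-e_a)$. The essential part of the Chow group depends only on the double cover defined by
\[
\Big(\prod_i y_i\Big)^2=\prod_{a,i}(x_i-e_a).
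\]
The same double cover arises from $2g+2$ unordered points on the curve branched at the $x_i$. If that second curve has genus less than $2g+2$, then the nilpotence of its theta divisor kills the cycles in question.

This exchange is a geometric form of quadratic reciprocity, which is used in the same way for moments of quadratic $L$-functions (see \cite{DP}). The passage from $\cC^n$ to $\cV$ uses the matrix divisors of Bifet, Ghione and Letizia \cite{BGL} and the diagonal argument of Ellingsrud and Str\o mme \cite{ES}. For a fixed curve, matrix divisors were used to study the motive of $\mathrm{Bun}_{r,d}(C)$ by Hoskins and Pepin Lehalleur \cite{HPL}.

\chapter{Powers of the universal curve}

\section{Background}

We use the intersection theory of smooth quotient stacks \cite{EG}, and proper pushforward for Deligne--Mumford stacks \cite{Vistoli}. Since coefficients are rational, pullback by a finite flat surjection is injective, and the Chow groups of a quotient by a finite group are the invariants.

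Put $m=2g+2$, and write $[u,v]$ for the determinant of $u,v\in\C^2$. Pairwise independent vectors $u_1,\dots,u_m$ define a hyperelliptic curve
\begin{equation}\label{curve}
y^2=\prod_{a=1}^m[u_a,v]
\end{equation}
in the weighted projective plane $\mathbb{P}(1,1,g+1)$. Let $B$ be the variety of such tuples in which $u_1=(1,0)$, $u_2=(0,1)$, $u_3=(1,1)$, and the other $u_a$ have second coordinate $1$. It is open in an affine space, and $B\to\cH$ is finite, \'etale and surjective. Hence $A^*(\cH)=\Q$.

Let $\iota$ be the hyperelliptic involution. The quotient $\cC/\iota$ is a smooth conic bundle over $\cH$. Let $\xi\in A^1(\cC)$ be the pullback of half its relative anticanonical class. The projective bundle formula holds for conic bundles with rational coefficients. So for any smooth quotient stack $T$ over $\cH$,
\begin{equation}\label{even}
A^*(\cC\times_{\cH}T)^{\iota}=A^*(T)\oplus A^*(T)\,\xi .
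\end{equation}
In particular $\xi^2=0$. Comparing degrees on a fiber, we see that $c_1(\omega_\pi)=(g-1)\xi$ and that the Weierstrass divisor has class $(g+1)\xi$.

We will also use other families. In this chapter, a \textit{family of genus $h$} is either $\cC\to\cH$ with $h=g$, or a smooth projective family $C\to S$ of connected curves of genus $h\ge0$ over a smooth quasi-projective variety, with an involution $\iota$ over $S$. Write $(p_1,\dots,p_n)$ for a point of the fiber power $C^n$, and $\iota_i$ for the involution of the $i$-th factor. A class $\gamma$ is \textit{anti-invariant} if $\iota_i^*\gamma=-\gamma$ for every $i$. These classes form the subspace $A^*(C^n)^-$.

For $i\ne j$, define
\[
b_{ij}=b_{ji}=[\,p_i=p_j\,]-[\,p_i=\iota p_j\,]\in A^1(C^n).
\]
As a correspondence, $b_{ij}$ acts by $1-\iota^*$. It therefore acts by $2$ on classes which are anti-invariant in the variable being integrated out. A \textit{matching} $\mu$ of a set of indices is a partition of it into pairs, and we put $b_\mu=\prod_{\{i,j\}\in\mu}b_{ij}$.

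On $\cC^n$ we have
\begin{equation}\label{xib}
\xi_i\,b_{ij}=0 ,
\end{equation}
because $\xi$ is a multiple of the Weierstrass divisor, on which $\iota$ is the identity.

We recall the two fundamental theorems of invariant theory for the symplectic group \cite[Chapter VI]{Weyl}, in the form we need.

\begin{proposition}[Weyl]\label{weyl}
Let $C$ be a hyperelliptic curve of genus $g$. The cohomology classes of the $b_\mu$, for $\mu$ a matching of $\{1,\dots,n\}$, span $(H^1(C,\Q)^{\otimes n})^{Sp(2g)}$. The linear relations among them are spanned by
\[
b_\nu\cdot\sum_{\mu}b_\mu=0,
\]
where $\mu$ runs over the matchings of a set of $2g+2$ indices and $\nu$ is a matching of the remaining indices.
\end{proposition}

\noindent Note: the class of $b_{ij}$ is a nonzero multiple of the symplectic tensor. The signs in the usual Pfaffian relations are absorbed by the cup product, since $H^1(C)$ has odd degree.

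\section{Symmetric classes}

The relations of Proposition \ref{weyl} already hold in the Chow ring. This is due to Tavakol \cite{Tavakol} for hyperelliptic curves. We include a proof since we also need genus $0$ and $1$.

\begin{lemma}\label{matching}
Let $C\to S$ be a family of genus $h$. Then $\sum_\mu b_\mu=0$ in $A^*(C^{2h+2})$, where $\mu$ runs over all matchings.
\end{lemma}

\begin{proof}
Replacing $\cH$ by $B$ if necessary, we may assume that $S$ is a variety. Put $T=C^{2h+2}$. The curve $C_T$ has a section, so its Jacobian $J\to T$ has a Poincar\'e bundle $\mathcal{L}$. The class $\vartheta=\pi_*(c_1(\mathcal{L})^2)\in A^1(J)$ is unchanged when $\mathcal{L}$ is twisted by a line bundle from $J$, since $\mathcal{L}$ has degree zero. Hence $[N]^*\vartheta=N^2\vartheta$.

By Deninger--Murre \cite{DM}, $A^*(J)$ is a direct sum of subspaces on which $[N]^*$ acts by $N^i$, with $0\le i\le 2h$. Therefore $\vartheta^{h+1}=0$.

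For integers $t_i$, pull $\vartheta$ back by the section $\sum_i t_i(p_i-\iota p_i)$. Giving the curve $C_T$ the index $0$, we obtain
\[
\pi_*\Big(\sum_i t_ib_{0i}\Big)^2=\sum_i t_i^2\,\pi_*(b_{0i}^2)+4\sum_{i<j}t_it_jb_{ij}.
\]
The $(h+1)$-st power of this class vanishes for all integers $t_i$, so it vanishes as a polynomial. Its coefficient of $t_1\cdots t_{2h+2}$ is $4^{h+1}(h+1)!\sum_\mu b_\mu$.
\end{proof}

\begin{lemma}\label{symmetric}
Let $C\to S$ be a family of genus $h$. Let $\gamma\in A^*(C^n)^-$ be invariant under the permutations of a set $K$ of $h+1$ indices. Then
\[
\gamma=\sum_{\{i,j\}\subset K}b_{ij}\,\gamma_{ij},
\]
where $\gamma_{ij}$ is an anti-invariant class in the $n-2$ variables other than $i$ and $j$.
\end{lemma}

\begin{proof}
Introduce a second copy $K'$ of the indices in $K$. Let $\gamma'$ be the class $\gamma$ with the variables $K$ replaced by $K'$. Multiply $\gamma'$ by the relation of Lemma \ref{matching} for the set $K\cup K'$, and push forward along the variables $K'$.

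Each of the $(h+1)!$ matchings which pair $K$ with $K'$ contributes $2^{h+1}\gamma$. Any other matching contains a pair $\{i,j\}\subset K$. It contributes $b_{ij}$ times a class in the other $n-2$ variables, and this class is anti-invariant in each of them. The contributions sum to zero.
\end{proof}

\section{Exchanging marked points and branch points}

Let $\cU_n\subset\cC^n$ be the open substack on which no $p_i$ is a Weierstrass point and $p_i\notin\{p_j,\iota p_j\}$ for $i\ne j$.

Let $Z$ be the variety of tuples $(u_1,\dots,u_m;v_1,\dots,v_n)$ of pairwise independent vectors in $\C^2$. We define three finite \'etale covers of $Z$:
\begin{align*}
X&:\quad y_i^2=\prod_a[u_a,v_i]\qquad(1\le i\le n),\\
X'&:\quad z_a^2=\prod_i[u_a,v_i]\qquad(1\le a\le m),\\
\widetilde Z&:\quad w^2=\prod_{a,i}[u_a,v_i].
\end{align*}
On each of them, a superscript $-$ denotes the classes which change sign whenever one of the square roots changes sign. The group $S_m$ acts by permuting the $u_a$ and the $z_a$, fixing the $y_i$ and $w$.

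The maps $w=\prod y_i$ and $w=\prod z_a$ identify $\widetilde Z$ with the quotients of $X$ and $X'$ by the even sign changes. So there are $S_m$-equivariant isomorphisms
\begin{equation}\label{exchange}
A^*(X)^-\cong A^*(\widetilde Z)^-\cong A^*(X')^- .
\end{equation}

\begin{proposition}\label{vanishing}
If $1\le n\le 4g+5$, then $A^*(\cU_n)^-=0$.
\end{proposition}

\begin{proof}
The automorphism $\iota_1\cdots\iota_n$ of the stack $\cU_n$ is isomorphic to the identity, by means of $\iota$ itself. This settles the case of odd $n$. So let $n=2h+2$. Then $n\le 4g+4$, which means that $m\ge h+1$.

Define $\phi\colon X\to\cU_n$ by the curve \eqref{curve} with the points $[v_i:y_i]$. This map is $S_m$-invariant, and it carries the sign change of $y_i$ to $\iota_i$. Let $Y\subset X$ be the subvariety where $(u_a)\in B$ and each $v_i$ has second coordinate $1$. Then $Y=\cU_n\times_{\cH}B$, so the restriction of $\phi$ to $Y$ is finite, \'etale and surjective. It follows that $\phi^*$ is injective. By \eqref{exchange}, it suffices to show that every $S_m$-invariant class $\gamma\in A^*(X')^-$ is zero.

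Let $S$ be the variety of pairwise independent tuples $(v_1,\dots,v_n)$. The equation
\[
z^2=\prod_i[u,v_i]
\]
in $\mathbb{P}(1,1,h+1)$ defines a family $C'\to S$ of genus $h$. Let $O\subset(C')^m$ be the open set where the $m$ points have distinct images in $\mathbb{P}^1$, none of them a branch point. The points $[u_a:z_a]$ make $X'$ a $\mathbb{G}_m^m$-torsor over $O$. Thus both maps
\[
A^*((C')^m)\to A^*(O)\to A^*(X')
\]
are surjective. They commute with sign changes and with $S_m$, so $\gamma$ lifts to an $S_m$-invariant class in $A^*((C')^m)^-$.

Since $m\ge h+1$, Lemma \ref{symmetric} puts this lift in the ideal generated by the classes $b_{aa'}$. These vanish on $O$. Hence $\gamma=0$.
\end{proof}

\begin{theorem}\label{powers}
Let $n\le 4g+5$. Then $A^*(\cC^n)^-$ is spanned by the classes $b_\mu$, where $\mu$ runs over the matchings of $\{1,\dots,n\}$. For every hyperelliptic curve $C$ of genus $g$, restriction gives an isomorphism $A^*(\cC^n)\cong H^*(C^n,\Q)^{Sp(2g)}$.
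\end{theorem}

\begin{proof}
We prove the first statement by induction, the case $n=0$ being $A^*(\cH)=\Q$. Let $n\ge1$, and let $e=\prod_i\frac12(1-\iota_i^*)$ be the projector onto the anti-invariant classes. By Proposition \ref{vanishing} and localization, $A^*(\cC^n)^-$ is spanned by classes $e\gamma$, where $\gamma$ is pushed forward from one of the divisors $p_i=\iota p_i$, $p_i=p_j$, $p_i=\iota p_j$.

In the first case $\gamma$ is fixed by $\iota_i$, so $e\gamma=0$. The third case reduces to the second by applying $\iota_j$. In the second case $\gamma=[p_i=p_j]\cdot\gamma'$, where $\gamma'$ does not involve the variable $j$. Then $e\gamma=\frac12b_{ij}\gamma''$, where $\gamma''$ is the component of $\gamma'$ which is invariant in the variable $i$ and anti-invariant in the others. By \eqref{even}, $\gamma''=\gamma_0+\xi_i\gamma_1$ with $\gamma_0,\gamma_1\in A^*(\cC^{n-2})^-$. By \eqref{xib}, $e\gamma=\frac12b_{ij}\gamma_0$, and induction applies.

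Proposition \ref{weyl} and Lemma \ref{matching} now show that $A^*(\cC^n)^-$ maps isomorphically onto $(H^1(C,\Q)^{\otimes n})^{Sp(2g)}$. Finally, \eqref{even} gives
\[
A^*(\cC^n)=\bigoplus_{K\cap K'=\emptyset}A^*(\cC^K)^-\cdot\prod_{i\in K'}\xi_i ,
\]
where $K,K'\subset\{1,\dots,n\}$. This decomposition restricts to the K\"unneth decomposition of $H^*(C^n,\Q)$, and the second statement follows.
\end{proof}

Let $\bn=(n_1,\dots,n_r)$ be a tuple of nonnegative integers with sum $n$. Divide $\{1,\dots,n\}$ into \textit{blocks} $K_1,\dots,K_r$ of these sizes, and put $S_{\bn}=\prod_lS_{n_l}$. We write $N(\bn)$ for the space of $S_{\bn}$-invariant classes in $A^*(\cC^n)^-$.

\begin{corollary}\label{blocks}
Suppose $(r-4)g\le5$. Then for every $\bn=(n_1,\dots,n_r)$, the space $N(\bn)$ lies in the span of the classes $b_\mu$.
\end{corollary}

\begin{proof}
We use induction on $n$. If all $n_l\le g$, then $n\le rg\le 4g+5$ and Theorem \ref{powers} applies. Otherwise some $n_l\ge g+1$. By Lemma \ref{symmetric}, any $\gamma\in N(\bn)$ is a sum of terms $b_{ij}\gamma_{ij}$ with $i,j\in K_l$. After averaging over $S_{\bn}$, we may assume that $\gamma_{ij}\in N(n_1,\dots,n_l-2,\dots,n_r)$.
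\end{proof}

\chapter{The stack of vector bundles}

\section{Background}\label{bunbackground}

The stack $\cV$ is smooth. Bounding the slopes of subbundles exhausts it by open substacks which are quotient stacks of finite type, and the codimensions of their complements tend to infinity. The group $A^i(\cV)$ is the common value of $A^i$ on all sufficiently large such substacks.

By \eqref{even}, we can write uniquely
\begin{equation}\label{chern}
c_j(\cE)=\alpha_j+\varphi_j\,\xi+\beta_j
\end{equation}
on $\cC\times_{\cH}\cV$, where $\alpha_j,\varphi_j\in A^*(\cV)$ and $\iota^*\beta_j=-\beta_j$. Here $\varphi_1=d/2$. Define
\[
\theta_{jl}=\pi_*(\beta_j\beta_l).
\]
Since $\pi_*$ kills anti-invariant classes, we have
\[
2\varphi_j=\pi_*c_j(\cE),\qquad 2\alpha_j=\pi_*(\xi\, c_j(\cE)),\qquad
\theta_{jl}=\pi_*(c_j(\cE)c_l(\cE))-2(\alpha_j\varphi_l+\alpha_l\varphi_j).
\]
So all of these classes are tautological.

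\begin{proposition}[Atiyah--Bott \cite{AB}]\label{AB}
The ring $H^*(\mathrm{Bun}_{r,d}(C),\Q)$ is the free graded-commutative algebra on the K\"unneth components of positive degree of $c_1(\cE),\dots,c_r(\cE)$, taken with respect to a homogeneous basis of $H^*(C,\Q)$.
\end{proposition}

For hyperelliptic $C$, the decomposition \eqref{chern} restricts to the K\"unneth decomposition. So the proposition reads
\begin{equation}\label{ABformula}
H^*(\mathrm{Bun}_{r,d}(C),\Q)=\Q[\alpha_1,\dots,\alpha_r,\varphi_2,\dots,\varphi_r]\otimes\bigotimes_{j=1}^r{\textstyle\bigwedge^*}H^1(C,\Q),
\end{equation}
where the $j$-th copy of $H^1(C,\Q)$ is embedded by integration against $\beta_j$. This defines the action of $Sp(2g)$.

\section{Generators}

Let $p\colon\cC^n\times_{\cH}\cV\to\cV$ be the projection. We use the same letter for its base changes. For a class $\eta$ on $\cC\times_{\cH}\cV$, let $\eta^{(i)}$ be its pullback by the $i$-th factor.

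\begin{lemma}\label{generators}
For all $r,d,g$, the group $A^*(\cV)$ is spanned by the classes
\begin{equation}\label{span}
p_*\Big(\gamma\cdot\prod_{i=1}^n c_{j_i}(\cE)^{(i)}\Big),\qquad n\ge0,\quad \gamma\in A^*(\cC^n),\quad 1\le j_i\le r.
\end{equation}
\end{lemma}

\begin{proof}
The span is unchanged if we allow arbitrary polynomials in the Chern classes in place of the $c_{j_i}(\cE)$. Indeed, a monomial is handled by pushing $\gamma$ forward along a diagonal, and a constant by pushing $\gamma$ forward along a projection.

Fix a codimension $c$, and an open substack $\cV^\circ$ of finite type which computes $A^c(\cV)$. Choose $k$ so large that $H^1(C,E^\vee\otimes\omega_C^k(-D))=0$ for all $(C,E)\in\cV^\circ$ and all effective $D$ of degree at most $c+1$. Put $\mathcal{F}=(\omega_\pi^k)^{\oplus r}$. The spaces $\mathrm{Hom}(E,\mathcal{F}|_C)$ form a vector bundle over $\cV^\circ$.

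In each fiber of this bundle, evaluation at $c+1$ distinct points of $C$ is surjective. A map which is not injective has determinant zero at all of these points. So the non-injective maps have codimension greater than $c$. If $Q^\circ$ is the open substack of injective maps, then $A^c(\cV)\cong A^c(Q^\circ)$.

Now $Q^\circ$ is open in the relative Quot scheme $Q\to\cH$ of torsion quotients of $\mathcal{F}$ of length $e=rk(2g-2)-d$. The morphism $Q\to\cH$ is smooth and projective, of relative dimension $re$. Write the universal sequence as
\[
0\to\cE\to\mathcal{F}\to\mathcal{T}\to0 .
\]
It suffices to show that the classes \eqref{span}, formed on $Q$, span $A^*(Q)$.

On $Q\times_{\cH}Q$, the sheaf $\mathcal{G}=\pi_*(\cE_1^\vee\otimes\mathcal{T}_2)$ is locally free of rank $re$, and there is no higher direct image. The composition $\cE_1\to\mathcal{F}\to\mathcal{T}_2$ is a section of $\mathcal{G}$ whose zero scheme is the diagonal. So the diagonal has class $c_{re}(\mathcal{G})$. By Grothendieck--Riemann--Roch,
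\[
\mathrm{ch}(\mathcal{G})=\pi_*\big(\mathrm{ch}(\cE_1^\vee)\,\mathrm{ch}(\mathcal{T}_2)\,\mathrm{td}(\omega_\pi^\vee)\big).
\]
A product of $n$ pushforwards along $\pi$ is a single pushforward from the $n$-th fiber power. Hence the diagonal is a linear combination of classes
\[
p_*\Big(\tau\cdot\prod_{i=1}^nP_i(\cE_1)^{(i)}\Big),
\]
where each $P_i$ is a polynomial in the Chern classes, and $\tau\in A^*(\cC^n\times_{\cH}Q)$ involves only the second copy of $Q$.

Let the diagonal act as a correspondence on $\eta\in A^*(Q)$. We find that $\eta$ is a linear combination of classes $p_*(\gamma\cdot\prod_iP_i(\cE)^{(i)})$, where $\gamma$ is the pushforward of $\tau\eta$ to $\cC^n$.
\end{proof}

\section{The presentation}

\begin{theorem}\label{presentation}
Suppose $(r-4)g\le 5$. Then for every $d$,
\[
A^*(\cV_{r,d,g})=\Q[\alpha_1,\dots,\alpha_r,\ \varphi_2,\dots,\varphi_r,\ \theta_{jl}\ (1\le j\le l\le r)]/I,
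\]
where $I$ is generated by the coefficients of $(\sum_{j,l}\theta_{jl}t_jt_l)^{g+1}$. For every hyperelliptic curve $C$ of genus $g$, restriction gives an isomorphism from $A^*(\cV_{r,d,g})$ to $H^*(\mathrm{Bun}_{r,d}(C),\Q)^{Sp(2g)}$.
\end{theorem}

\begin{proof}
Given $\bn=(n_1,\dots,n_r)$, let $\ell(i)$ be the number of the block containing $i$. Define
\[
\Phi_{\bn}(\gamma)=p_*\Big(\gamma\cdot\prod_i\beta_{\ell(i)}^{(i)}\Big),\qquad\gamma\in A^*(\cC^n).
\]
Substitute \eqref{chern} into \eqref{span}. By Lemma \ref{generators}, the images of the maps $\Phi_{\bn}$ generate $A^*(\cV)$ as a module over $\Q[\alpha_j,\varphi_j]$.

The product $\prod_i\beta^{(i)}_{\ell(i)}$ is anti-invariant and $S_{\bn}$-invariant. So $\Phi_{\bn}$ factors through the projection onto $N(\bn)$. By Corollary \ref{blocks}, its image is spanned by the classes
\begin{equation}\label{phi}
\Phi_{\bn}(b_\mu)=\prod_{\{i,j\}\in\mu}2\,\theta_{\ell(i)\ell(j)} .
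\end{equation}
Thus the $\alpha_j$, $\varphi_j$ and $\theta_{jl}$ generate the ring.

When $n=2g+2$, the sum of the right side of \eqref{phi} over all $\mu$ is a nonzero multiple of the coefficient of $\prod t_l^{n_l}$ in $(\sum\theta_{jl}t_jt_l)^{g+1}$. So the relations $I$ hold by Lemma \ref{matching}.

It remains to show that $\Q[\alpha_j,\varphi_j,\theta_{jl}]/I$ maps isomorphically onto the invariants in \eqref{ABformula}. For this we need only consider polynomials in the $\theta_{jl}$. We grade them by the tuple $\bn$ which records how often each index occurs. By \eqref{phi}, a polynomial of degree $\bn$ comes from a formal combination $\gamma$ of matchings, which we may take to be $S_{\bn}$-invariant.

In cohomology, $\Phi_{\bn}$ maps the $S_{\bn}$-invariant part of $H^1(C)^{\otimes n}\subset H^*(C^n)$ isomorphically onto the summand $\bigotimes_l\bigwedge^{n_l}H^1(C)$ of \eqref{ABformula}. By Proposition \ref{weyl}, every $Sp(2g)$-invariant in this summand is a polynomial in the $\theta_{jl}$.

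If our polynomial vanishes in cohomology, then so does $\gamma$. Hence $\gamma$ is a combination of the relations in Proposition \ref{weyl}. Formula \eqref{phi} takes each of these relations to a multiple of a generator of $I$. So the polynomial lies in $I$.
\end{proof}

\noindent Note: for $r=1$ the theorem gives $\Q[\alpha_1,\theta_{11}]/(\theta_{11}^{g+1})$, which is Larson's presentation \cite{Larson}.

\chapter{Non-tautological classes}

\section{Background}

We use the following form of the theorem of Mumford \cite{Mumford} and Roitman. The proof is that of Bloch and Srinivas \cite{BS}.

\begin{lemma}\label{mumford}
Let a finite group $\Gamma$ act on a smooth connected quasi-projective variety $U$ of positive dimension, and let $\chi\colon\Gamma\to\{\pm1\}$ be a character. Suppose $U$ has a nonzero square-integrable holomorphic form $\Omega$ of top degree on which $\Gamma$ acts by $\chi$. Then the $\chi$-eigenspace of $A_0(U)$ has uncountable dimension.
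\end{lemma}

\begin{proof}
Choose a smooth projective equivariant compactification $\overline U$. Being square-integrable, $\Omega$ extends holomorphically to $\overline U$. Let $e=|\Gamma|^{-1}\sum_\sigma\chi(\sigma)\sigma$, viewed as a correspondence on $\overline U$.

Suppose $e_*A_0(U)$ is countable. Choose a countable algebraically closed field $k\subset\C$ over which $U$, $\overline U$, the action, and representatives of all these classes are defined. An embedding of $k(U)$ in $\C$ over $k$ gives a point $\eta\in U(\C)$. Then $e_*\eta=z$ for a zero-cycle $z$ defined over $k$. This equality already holds over $k(U)$, because field extension is injective on rational Chow groups. Spreading out, we get
\[
e=\overline U\times z+Z_1+Z_2 .
\]
Here $Z_1$ is supported on $D\times\overline U$ for a divisor $D$, and $Z_2$ is supported on $\overline U\times(\overline U-U)$. None of the three terms dominates both factors, so each acts by zero on holomorphic forms of top degree. This contradicts $e^*\Omega=\Omega$.
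\end{proof}

We write $(P,P')_k$ for the $k$-th transvectant of two binary forms. For forms of degrees $e$ and $e'$, it is an $SL(2)$-equivariant bilinear map to forms of degree $e+e'-2k$, and it is nonzero for $0\le k\le\min(e,e')$. For $k=e=e'$ it is a perfect pairing. The transvectant $(P,P)_k$ is not identically zero when $k\le e$ is even. Up to scalars, $(P,P')_1$ is the Jacobian and $(P,P)_2$ is the Hessian.

\section{Holomorphic forms}

In this section $n=4g+6$, and as before $m=2g+2$.

\begin{lemma}\label{invariant}
Suppose $(r-4)g\ge6$ and $(r,g)\ne(5,7)$. Then there are a tuple $\bn=(n_1,\dots,n_r)$ with sum $n$ and a nonzero $SL(2)$-invariant polynomial $G(v_1,\dots,v_n)$ such that:

a) $G$ is homogeneous of degree $g-1$ in each $v_i$, and alternating in each block;

b) either $n_5+\dots+n_r\le7$, or $(r,g)=(5,9)$ and $n_5=8$.
\end{lemma}

\begin{proof}
Let $P_l(u)=\prod_{i\in K_l}[u,v_i]$, a binary form of degree $n_l$. We take
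\[
G=J(P_1,\dots,P_r)\cdot\prod_l\ \prod_{i<j\text{ in }K_l}[v_i,v_j],
\]
where $J$ is a nonzero joint invariant of degree $g-n_l$ in $P_l$ for each nonempty block. The following table gives $\bn$, up to trailing zeros, and $J$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 & \bn & J\\ \hline
g=2,\ r\ge7 & (2,2,2,2,2,2,2) & 1\\
g\ge3,\ r\ge6 & (g,g,g,g,3,3) & (P_5,P_6)_3^{\,g-3}\\
r=5,\ g\ge6\text{ even} & (g,g,g,g,6) & (P_5,P_5)_6^{\,(g-6)/2}\\
r=5,\ g=9 & (9,9,8,8,8) & ((P_3,P_4)_4,P_5)_8\\
r=5,\ g\ge11\text{ odd} & (g,g,g,g-1,7) & \big(P_4,\ q^{(g-11)/2}\,(H,q)_1\big)_{g-1}
\end{array}
\]
In the last row, $H=(P_5,P_5)_2$ is a form of degree $10$ and $q=(P_5,P_5)_6$ is a form of degree $2$. So $q^{(g-11)/2}(H,q)_1$ is a form of degree $g-1$, whose coefficients have degree $g-7$ in $P_5$.

We must check that $(H,q)_1\ne0$ for a general form $P_5$ of degree $7$. Otherwise $H$ would be proportional to $q^5$. But the Hessian of $x^6y+xy^6$ is proportional to $x^{10}-23x^5y^5+y^{10}$, which has distinct roots. Hence the general Hessian has distinct roots.
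\end{proof}

Let $SL(2)\times\mathbb{G}_m^{m+n}$ act on $\widetilde Z$ as follows. The group $SL(2)$ acts on the vectors and fixes $w$. Scaling $u_a$ by $\lambda$ multiplies $w$ by $\lambda^{n/2}$, and scaling $v_i$ by $\lambda$ multiplies $w$ by $\lambda^{m/2}$. The element $(-1;-1,\dots,-1)$ acts trivially. The quotient is therefore an \'etale double cover
\[
\widetilde M\to M_{0,m+n}.
\]
It is connected, because $\prod[u_a,v_i]$ is not a square. The group $S_m\times S_n\times\{\pm1\}$ acts on $\widetilde M$, the last factor by the sign of $w$.

\begin{lemma}\label{form}
Let $\bn$ be as in Lemma \ref{invariant}. Then $\widetilde M$ has a nonzero square-integrable holomorphic form of top degree which is invariant under $S_m\times S_{\bn}$ and changes sign with $w$.
\end{lemma}

\begin{proof}
Put $F=G\cdot\prod_{a<a'}[u_a,u_{a'}]$. It has degree $m-1=n/2-2$ in each $u_a$, and degree $g-1=m/2-2$ in each $v_i$. So the expression
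\[
\frac Fw\ \bigwedge_a[u_a,du_a]\wedge\bigwedge_i[v_i,dv_i]
\]
defines an $SL(2)$-invariant form of top degree on $\widetilde Z/\mathbb{G}_m^{m+n}$. Contracting it with a basis of $\mathfrak{sl}_2$ gives a nonzero holomorphic form $\Omega$ of top degree on $\widetilde M$. Both $F$ and the wedge product are alternating under $S_m\times S_{\bn}$, so $\Omega$ transforms as required.

The square of $\Omega$ descends to $M_{0,m+n}$. Hence $\Omega$ has a half-integral order of vanishing along each boundary divisor of $\overline M_{0,m+n}$. The boundary has normal crossings, so $\Omega$ is square-integrable provided that all these orders exceed $-1$.

A boundary divisor corresponds to a division of the $m+n$ points into two sets, each with at least two elements. Choose one of the sets. Suppose it contains $s$ of the points $u_a$ and $t_l$ of the points in the block $K_l$, and put $t=\sum t_l$. Near the general point of the divisor, these $s+t$ points have affine coordinates $\epsilon\zeta_k$. Here two of the $\zeta_k$ are $0$ and $1$, and $\epsilon=0$ is the divisor.

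In these coordinates the volume element vanishes to order $s+t-2$ in $\epsilon$. The function $w^2$ vanishes to order $st$. Since $F$ is alternating, it vanishes to order at least $\binom s2+\sum_l\binom{t_l}2$. Therefore
\[
2(\operatorname{ord}\Omega+1)\ \ge\ E:=s^2+\sum_lt_l^2-st+s+t-2 .
\]
It suffices to show that $E>0$ for one of the two sets.

If $s=0$, then $E\ge2t-2>0$. If $s=1$, then $E\ge t>0$. For $s\ge2$, put $t'=\sum_{l\ge5}t_l$ and $\delta_l=t_l-s/2$. Completing squares in the first four blocks gives
\[
E=\sum_{l=1}^4(\delta_l^2+\delta_l)+s(3-t')+\sum_{l\ge5}t_l^2+t'-2 .
\]
The first sum is at least $-1$. So if $t'\le3$, then
\[
E\ge-1+2(3-t')+2t'-2=3 .
\]
By Lemma \ref{invariant}b), one of the two sets has $t'\le3$, unless $(r,g)=(5,9)$ and both have $t_5=4$. In that case $m=20$, so one of them has $s\le10$. For that set, $E\ge-1-10+16+4-2>0$.
\end{proof}

\begin{proposition}\label{uncountable}
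Let $\bn$ be as in Lemma \ref{invariant}. Then $N(\bn)$ has uncountable dimension.
\end{proposition}

\begin{proof}
Define $\rho\colon\cU_n\to\widetilde M/S_m$ by sending the curve \eqref{curve} with points $[v_i:y_i]$ to the class of $(u,v,\prod y_i)$.

To see that this is well defined, note that such a presentation exists \'etale-locally on any base. Two presentations differ by $SL(2)$, by a permutation of the $u_a$, and by scalings $u_a\mapsto\lambda_au_a$ and $v_i\mapsto\lambda'_iv_i$. Then $y_i$ is multiplied by $c\,(\lambda_i')^{m/2}$, where $c^2=\prod\lambda_a$. Since $n$ is even, $\prod y_i$ is multiplied by $\prod\lambda_a^{n/2}\prod(\lambda'_i)^{m/2}$. This agrees with the action on $w$.

The cover $\cU_n\times_{\cH}B$ is finite and surjective over both $\cU_n$ and $\widetilde M/S_m$. So $\rho$ is proper and surjective, and we get surjections
\[
A_0(\cC^n)\to A_0(\cU_n)\xrightarrow{\ \rho_*\ }A_0(\widetilde M)^{S_m}.
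\]
They commute with $S_n$, and they carry each $\iota_i$ to the sign change of $w$. So $N(\bn)$ surjects onto the space of classes in $A_0(\widetilde M)$ which are invariant under $S_m\times S_{\bn}$ and change sign with $w$. This space has uncountable dimension by Lemmas \ref{mumford} and \ref{form}.
\end{proof}

\begin{corollary}\label{largepowers}
For every $n'\ge4g+6$, the ring $A^*(\cC^{n'})$ has uncountable dimension.
\end{corollary}

\begin{proof}
For $n'=4g+6$, apply Proposition \ref{uncountable} with $r=7$. Pullback from $\cC^{n'}$ to $\cC^{n'+1}$ is injective by \eqref{even}.
\end{proof}

\section{From points to bundles}

\begin{theorem}\label{large}
Suppose $(r-4)g\ge 6$ and $(r,g)\ne(5,7)$. Then for every $d$, some Chow group of $\cV_{r,d,g}$ has uncountable dimension. In particular, $A^*(\cV_{r,d,g})$ is neither tautological nor finitely generated.
\end{theorem}

To prove this, we transfer the classes of Proposition \ref{uncountable} to $\cV$ and detect them on sums of line bundles.

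\begin{lemma}\label{transfer}
For all $r,d,g$ and every $\bn=(n_1,\dots,n_r)$ with sum $n$, the map
\[
N(\bn)\to\bigoplus_{(j_i)\in\{1,\dots,r\}^n}A^*(\cV),\qquad
\gamma\mapsto\Big(p_*\big(\gamma\cdot{\textstyle\prod_i}\,\mathrm{ch}_{j_i}(\cE)^{(i)}\big)\Big)_{(j_i)}
\]
is injective.
\end{lemma}

\begin{proof}
Let $\gamma$ be in the kernel. We may assume that $\gamma$ is homogeneous, of codimension $c$.

Put $T=\cC^n\times_{\cH}B$. The curve $\cC_T$ has tautological sections $p_1,\dots,p_n$ and a Weierstrass section $\infty$. Let $L_1,\dots,L_r$ be the universal line bundles on the classifying stack of $\mathbb{G}_m^r$, with first Chern classes $x_1,\dots,x_r$. Put $D_l=\sum_{i\in K_l}(p_i-\iota p_i)$. The bundle
\[
\big(L_1\otimes\mathcal{O}(D_1+d\infty)\big)\oplus\bigoplus_{l=2}^r\big(L_l\otimes\mathcal{O}(D_l)\big)
\]
has rank $r$ and degree $d$. It defines a pullback $A^*(\cV)\to A^*(T)[x_1,\dots,x_r]$.

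The anti-invariant part of $\mathrm{ch}_j$ of this bundle is
\[
\frac1{(j-1)!}\sum_lx_l^{j-1}D_l
\]
plus terms of codimension at least $2$ on $\cC_T$. Only anti-invariant parts contribute to the pushforwards in the statement, since $\gamma$ is anti-invariant. Pull these pushforwards back, and take the components in $A^c(T)[x_1,\dots,x_r]$. For every $(j_i)$ we get
\[
\sum_{f}\Big(\prod_ix_{f(i)}^{j_i-1}\Big)\gamma_f=0,\qquad
\gamma_f=p_*\Big(\gamma\cdot\prod_iD_{f(i)}^{(i)}\Big)\in A^c(T),
\]
where $f$ runs over all maps $\{1,\dots,n\}\to\{1,\dots,r\}$. The matrix of this system is the $n$-th tensor power of a Vandermonde matrix. It is invertible over $\Q(x_1,\dots,x_r)$, so every $\gamma_f$ is zero.

Now let $f$ send each index to the number of its block. Expanding the divisors $D_l$ writes $\gamma_f$ as a sum over all maps $\tau\colon\{1,\dots,n\}\to\{1,\dots,n\}$ which preserve each block. If $\tau$ is bijective, its term is $2^n\gamma_T$, where $\gamma_T$ is the pullback of $\gamma$ to $T$. If $\tau$ misses an index $i$, its term is invariant under $\iota_i$.

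So the anti-invariant part of $\gamma_f$ is $2^n|S_{\bn}|\,\gamma_T$. Thus $\gamma_T=0$. Since $T\to\cC^n$ is finite, flat and surjective, $\gamma=0$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{large}}: By Proposition \ref{uncountable} and Lemma \ref{transfer}, a finite direct sum of copies of $A^*(\cV)$ has uncountable dimension. Hence so does some $A^i(\cV)$. The tautological ring is countable, as is any finitely generated $\Q$-algebra. \qed

\begin{thebibliography}{BGL}

\bibitem[AB]{AB} M.~F. Atiyah and R.~Bott. The Yang--Mills equations over Riemann surfaces. \textit{Philos. Trans. Roy. Soc. London Ser. A} 308 (1983), 523--615.

\bibitem[BM]{BM} I.~Barros and S.~Mullane. The Kodaira classification of the moduli of hyperelliptic curves. Preprint, 2021.

\bibitem[BGL]{BGL} E.~Bifet, F.~Ghione and M.~Letizia. On the Abel--Jacobi map for divisors of higher rank on a curve. \textit{Math. Ann.} 299 (1994), 641--672.

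\bibitem[BS]{BS} S.~Bloch and V.~Srinivas. Remarks on correspondences and algebraic cycles. \textit{Amer. J. Math.} 105 (1983), 1235--1253.

\bibitem[CL]{CL} S.~Canning and H.~Larson. The rational Chow rings of moduli spaces of hyperelliptic curves with marked points. Preprint, 2022.

\bibitem[DM]{DM} C.~Deninger and J.~Murre. Motivic decomposition of abelian schemes and the Fourier transform. \textit{J. Reine Angew. Math.} 422 (1991), 201--219.

\bibitem[DP]{DP} A.~Diaconu and V.~Pa\c sol. Moduli of hyperelliptic curves and multiple Dirichlet series. Preprint, 2018.

\bibitem[EG]{EG} D.~Edidin and W.~Graham. Equivariant intersection theory. \textit{Invent. Math.} 131 (1998), 595--634.

\bibitem[ES]{ES} G.~Ellingsrud and S.~A. Str\o mme. Towards the Chow ring of the Hilbert scheme of $\mathbb{P}^2$. \textit{J. Reine Angew. Math.} 441 (1993), 33--44.

\bibitem[HPL]{HPL} V.~Hoskins and S.~Pepin Lehalleur. A formula for the Voevodsky motive of the moduli stack of vector bundles on a curve. \textit{Geom. Topol.} 25 (2021), 3555--3589.

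\bibitem[La]{Larson} H.~Larson. The Chow ring of the universal Picard stack over the hyperelliptic locus. Preprint, 2024.

\bibitem[Mu]{Mumford} D.~Mumford. Rational equivalence of $0$-cycles on surfaces. \textit{J. Math. Kyoto Univ.} 9 (1969), 195--204.

\bibitem[Sa]{Saha} S.~Saha. Cycles in the universal moduli stack of bundles of rank two over genus two curves. arXiv:2604.11958, 2026.

\bibitem[Ta]{Tavakol} M.~Tavakol. Tautological classes on the moduli space of hyperelliptic curves with rational tails. \textit{J. Pure Appl. Algebra} 222 (2018), 2040--2062.

\bibitem[Vi]{Vistoli} A.~Vistoli. Intersection theory on algebraic stacks and on their moduli spaces. \textit{Invent. Math.} 97 (1989), 613--670.

\bibitem[We]{Weyl} H.~Weyl. \textit{The Classical Groups. Their Invariants and Representations}. Princeton University Press, 1939.

\end{thebibliography}

\end{document}
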